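\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Nota}{Notations}
\newtheorem*{Org}{Organisation of the paper}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Pioneers and the reversed Simon--Lieb inequality\\ under the triangle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bernoulli percolation, of finite or infinite range, on an arbitrary transitive graph. Assuming only the triangle condition, we determine the quantity $\varphi_p(S)$ of Duminil-Copin and Tassion up to constants, for every set $S$ and every $p\le p_c$. It is comparable to the equilibrium potential of $S^c$ for the kernel given by the two-point function. In particular it is uniformly bounded, which Panis and Schapira proved on $\mathbb Z^d$, $d>6$, assuming $\tau_{p_c}(0,x)\asymp|x|^{2-d}$. The proof shows that the Simon--Lieb inequality, summed over its endpoint, can be reversed up to a constant. It rests on a reversal of the van den Berg--Kesten bound comparing two values of $p$, which holds pointwise and in every subgraph.
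\end{abstract}

\section{Introduction}

A random walk has at most one first exit from a set $S$. A percolation cluster explored inside $S$ may instead reach the boundary at many points, called \emph{pioneers}. Their expected number is measured by the quantity $\varphi_p(S)$ of Duminil-Copin and Tassion \cite{DCT}. Panis and Schapira \cite{PS} proved that it is bounded uniformly in $S$ for critical percolation on $\mathbb Z^d$ in high dimensions. Their proof uses the exact order of the two-point function and the geometry of $\mathbb Z^d$. We show that neither is needed, and we identify the order of $\varphi_p(S)$ in the whole range $p\le p_c$.

Let $V$ be a countable set with a root $o$. Let $J:V\times V\to[0,1]$ be symmetric, zero on the diagonal, and invariant under a transitive group of permutations of $V$, with $|J|:=\sum_yJ_{oy}<\infty$. For $p\in[0,1]$, each edge $xy$ is open with probability $pJ_{xy}$, independently of the others. For $\Lambda\subset V$, let $\tau_{\Lambda,p}(x,y)$ be the probability that an open path in $\Lambda$ joins $x$ to $y$. It vanishes unless $x,y\in\Lambda$, and we omit $\Lambda$ when $\Lambda=V$. Set
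\[
\chi(p):=\sum_x\tau_p(o,x),\qquad p_c:=\sup\{p\in[0,1]:\chi(p)<\infty\}.
\]
If $J$ is an adjacency matrix, this is bond percolation on a transitive graph, and $p_c$ is the usual critical point by sharpness \cite{AB,DCT}. A critical long-range model with edge probabilities $1-e^{-\beta_cJ'_{xy}}$ corresponds to $J=1-e^{-\beta_cJ'}$ and $p_c=1$.

Our only hypothesis is the \emph{triangle condition} of Aizenman and Newman \cite{AN}:
\begin{equation}\tag{T}\label{eq:T}
\nabla_{p_c}<\infty,\qquad\text{where}\quad \nabla_p:=\sum_{x,y}\tau_p(o,x)\tau_p(x,y)\tau_p(y,o).
\end{equation}
For the nearest-neighbour and spread-out models on $\mathbb Z^d$, it follows from the hypothesis of \cite{PS}:
\begin{equation}\tag{$*$}\label{eq:star}
d>6\quad\text{and}\quad \tau_{p_c}(x,y)\asymp(1\vee|x-y|)^{2-d}.
\end{equation}
It also holds for many models to which \eqref{eq:star} does not apply. For long-range percolation on $\mathbb Z^d$ with kernel of order $|x|^{-d-\alpha}$, it is known when $d>3(\alpha\wedge2)$ and the model is sufficiently spread out \cite{HHS}, and when $\alpha<1\wedge(d/3)$ \cite{HutLR}. It holds on the hierarchical lattice with $d>3\alpha$ \cite{HutHier}, on nonunimodular transitive graphs \cite{HutNon}, and, by the preprint \cite{OAI}, on all nonamenable transitive graphs.

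\begin{Nota}
Functions on $V\times V$ are viewed as matrices. Products and powers are matrix products, $T\nu(x):=\sum_yT(x,y)\nu(y)$, and inequalities hold entry by entry. We write $|\nu|:=\sum_y\nu(y)$ for $\nu\geq0$. Paths are self-avoiding, and the \emph{length} of a path is its number of vertices. The cluster $\cC(x)$ of $x$ is viewed as a graph. We use the FKG and BK inequalities and Russo's formula as stated in \cite{Gri}.
\end{Nota}

\subsection{The order of $\varphi_p(S)$}

For $o\in S\subset V$, define
\begin{align*}
\varphi_p(S)&:=\sum_{u\in S,\,v\notin S}\tau_{S,p}(o,u)\,pJ_{uv},\\
U_p(S)&:=\sup\big\{\tau_p\nu(o):\ \nu\ge0\text{ has finite support in }S^c,\ \tau_p\nu\le1\text{ on }V\big\}.
\end{align*}
Thus $U_p(S)\le1$ is the equilibrium potential of $S^c$ for the kernel $\tau_p$. Unlike $\varphi_p(S)$, it involves only the unrestricted two-point function.

\begin{Thm}\label{thm:main}
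Assume \eqref{eq:T}. There exists $C=C(V,J)$ such that, for every $p\le p_c$ and every $S\subset V$ containing $o$,
\[
U_p(S)\le\varphi_p(S)\le C\,U_p(S).
\]
In particular, $\varphi_{p_c}(S)\le C$ for every such $S$.
\end{Thm}

Under \eqref{eq:star}, the last assertion is \cite[Theorem~1.4]{PS}. In that setting, Asselah and Schapira \cite{AS} have since compared the expected number of critical pioneers with a hitting probability of the simple random walk. Theorem~\ref{thm:main} extends this comparison to other walks and to $p<p_c$. Write $\sigma_S$ for the exit time from $S$ of a Markov chain.

\begin{Coro}\label{cor:rw}
\begin{enumerate}
\item[(i)] Assume \eqref{eq:T}, and that $\tau_{p_c}$ is comparable to the Green function of a transient Markov chain on $V$. Then $\varphi_{p_c}(S)\asymp\mathbf P_o[\sigma_S<\infty]$, uniformly in $S\ni o$.
\item[(ii)] Assume \eqref{eq:star}, and consider the simple random walk on $\mathbb Z^d$. There exist $c,C>0$ such that, for every $p<p_c$ close enough to $p_c$ and every $S\ni o$,
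\[
c\,\mathbf E_o\big[e^{-C(p_c-p)\sigma_S}\big]\le\varphi_p(S)\le C\,\mathbf E_o\big[e^{-c(p_c-p)\sigma_S}\big].
\]
\end{enumerate}
\end{Coro}

The near-critical bounds of \cite[Theorem~1.7]{PS} involve the inner radius of $S$ on one side and its diameter on the other. Part (ii) makes no such distinction between shapes.

\subsection{Two reversed inequalities}

For $o\in S\subset\Lambda$, the BK inequality gives the Simon--Lieb inequality (see \cite{DCT} or \cite[Lemma~1.1]{PS}):
\begin{equation}\label{eq:SL}
\tau_{\Lambda,p}(o,x)-\tau_{S,p}(o,x)\le\sum_{u\in S,\,v\notin S}\tau_{S,p}(o,u)\,pJ_{uv}\,\tau_{\Lambda,p}(v,x).
\end{equation}
In the partial reversal \cite[Theorem~1.2]{PS}, the last connection must avoid the cluster of $u$. After summation over $x$, this constraint can be dropped.

\begin{Thm}\label{thm:SL}
Assume \eqref{eq:T}. There exists $c=c(V,J)>0$ such that, for every $p<p_c$ and every $S\ni o$,
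\[
c\,\varphi_p(S)\chi(p)\le\sum_{x\in V}\big(\tau_p(o,x)-\tau_{S,p}(o,x)\big)\le\varphi_p(S)\chi(p).
\]
\end{Thm}

\begin{Rem}
The summation is necessary in this generality. On a regular tree of degree at least three, let $x$ be at distance $N$ from $o$, let $S$ be the path from $o$ to $x$ with $x$ removed, and let $\Lambda=V$. The left side of \eqref{eq:SL} is $p^N$, and the right side is at least $Np^{N+2}$. The same happens in $\mathbb Z^d$ when $\Lambda$ is a comb.

Transitivity cannot be weakened to quasi-transitivity either. If a pendant edge is attached to each vertex and $S$ is the original vertex set, then $\varphi_p(S)=p\chi(p)$, which is unbounded.
\end{Rem}

Our main tool is a different reversal, which does hold pointwise and in every domain. It needs no hypothesis.

\begin{Thm}\label{thm:res}
There is a universal constant $C$ such that, for all $0\le r<q<p_c$ and all $\Lambda\subset V$,
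\[
q\tau_{\Lambda,q}-r\tau_{\Lambda,r}\ \le\ (q-r)\,\tau_{\Lambda,q}\,\tau_{\Lambda,r}\ \le\ C\,\nabla_q\log(2\nabla_q)\,\big(q\tau_{\Lambda,q}-r\tau_{\Lambda,r}\big).
\]
\end{Thm}

For the Green functions $(1-qP)^{-1}$ of a killed random walk, the first inequality is an equality, the resolvent identity. For $\Lambda=V$, summing over an endpoint and letting $r\uparrow q$ gives a lower bound on $\chi'$ of the kind proved by Aizenman and Newman \cite{AN} and by Hutchcroft \cite{HutTri}. The point here is that both endpoints are fixed and that $\Lambda$ is arbitrary.

\subsection{A partial converse}

Some mean-field hypothesis is needed in Theorem~\ref{thm:main}.

\begin{Prop}\label{prop:conv}
Assume that $p_c\sup J<1$ and $\sup_S\varphi_{p_c}(S)<\infty$. Then there exists $C$ such that $\chi(p)\le C/(p_c-p)$ for every $p<p_c$.
\end{Prop}

Uniform boundedness therefore lies between \eqref{eq:T} and the mean-field bound on $\chi$. We do not prove that it implies \eqref{eq:T} in general. We do obtain the equivalence on the hierarchical lattice. This is the hierarchical analogue of the prediction in \cite{PS} that $\varphi_{p_c}$ is unbounded on $\mathbb Z^d$ for $2\le d\le6$.

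\begin{Coro}\label{cor:hier}
Consider critical percolation on the $d$-dimensional hierarchical lattice with kernel $J'_{xy}=\|x-y\|^{-d-\alpha}$, $0<\alpha<d$. Then $\sup_S\varphi_{p_c}(S)<\infty$ if and only if $d>3\alpha$.
\end{Coro}

\subsection{Strategy of proofs}

To reverse a BK bound one must glue two independent connections. In \cite{PS} this is done at regular points, a notion going back to Kozma and Nachmias \cite{KN}. The losses in that method are absorbed by the polynomial decay of the tail of the triangle diagram. Condition \eqref{eq:T} comes with no rate, so we proceed differently.

We glue at the last exit of the second connection from the cluster of the first. The cost is the mean of a potential accumulated along a geodesic. Let $R$ be the best constant in the upper bound of Theorem~\ref{thm:res}. We bound an exponential moment of this potential by a power of $R$. Jensen's inequality then bounds $R$ in terms of $\log R$, which proves that theorem.

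For Theorems~\ref{thm:main} and~\ref{thm:SL}, we replace $S^c$ by a \emph{weak obstacle}, whose vertices are deleted only with a small probability $\lambda$. This costs a factor of order $1/\lambda$ at the end. For weak obstacles, we show that the reversed Simon--Lieb inequality implies the comparison with equilibrium potentials. In turn, this comparison at smaller values of $p$ implies the reversed inequality. The constants deteriorate along this loop, but only on paths longer than $1/\lambda$, since shorter paths do not feel the obstacle. By \eqref{eq:T}, such long paths have arbitrarily small weight when $\lambda$ is small, and the loop closes.

\begin{Org}
Section~\ref{sec:tools} collects elementary tools. Theorem~\ref{thm:res} is proved in Section~\ref{sec:res}, and weak obstacles are treated in Section~\ref{sec:weak}. Theorems~\ref{thm:main} and~\ref{thm:SL} and Corollary~\ref{cor:rw} are deduced in Section~\ref{sec:main}. Section~\ref{sec:conv} contains the converse results.
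\end{Org}

\section{Last exits, geodesics, and path lengths}\label{sec:tools}

Fix $p<p_c$ and $\Lambda\subset V$. In this section, paths and clusters are taken in $\Lambda$, and $T:=\tau_{\Lambda,p}$. Here and in Section~\ref{sec:res}, $C$ denotes universal constants.

\subsection{Gluing at the last exit}

Let $\theta\in[0,1]$ and $W:V\to[0,\frac12]$. Independently of each other and of the percolation configuration $\omega$, each edge is \emph{kept} with probability $\theta$ and each vertex $v$ is \emph{marked} with probability $W(v)$. A path is \emph{clean} if its edges are open and kept and its vertices are unmarked. Let $T'(x,y)$ be the probability that a clean path joins $x$ to $y$.

For a finite set $A$ and $z\in A$, let $\psi_A(z,x)$ be the probability that some path from $z$ to $x$ meets $A$ only at $z$ and is clean, the mark at $z$ being ignored. It is decreasing in $A$, and
\begin{equation}\label{eq:psi}
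\psi_A(z,x)\le\frac{T'(z,x)}{1-W(z)}\le T(z,x).
\end{equation}

If $y\not\leftrightarrow x$, set $\cZ(y,x):=\emptyset$. Otherwise, $\cZ(y,x)$ consists of $x$ and of the vertices $z$ with the following property: there is an open edge $zz'$ whose closure disconnects $y$ from $x$, leaving $z$ on the side of $y$, and there is a clean path from $z'$ to $x$. This edge is determined by $z$. Let $\cC_z$ be the cluster of $y$ once it is closed, and put $\cC_x:=\cC(y)$.

An open path from $z'$ to $x$ avoids $\cC_z$. Hence, given $\omega$, the event $\{z\in\cZ(y,x)\}$ is independent of the marks in $\cC_z$ and of whether $zz'$ is kept.

\begin{Lem}\label{lem:glue}
Let $x,y\in\Lambda$ and $\cZ=\cZ(y,x)$.
\begin{enumerate}
\item[(i)] If $y\in A$, then $T'(y,x)\le\sum_{z\in A}T'(y,z)\psi_A(z,x)$.
\item[(ii)] For every function $G\ge0$,
\[
\E\sum_{z\in\cC(y)}G(\cC(y),z)\,\psi_{\cC(y)}(z,x)\le\E\sum_{z\in\cZ}G(\cC_z,z).
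\]
\item[(iii)] One has $(1-\theta)\,\E|\cZ\setminus\{x\}|\le T(y,x)-T'(y,x)$ and $\E\sum_{z\in\cZ}W(z)\le T(y,x)$.
\end{enumerate}
\end{Lem}

The decomposition (i) is used in \cite[Section~2]{HutTri}. The factorisation behind (ii) appears in \cite{AN} and in \cite[Section~2]{PS}.

\begin{proof}
For (i), cut a clean path at its last visit to $A$ and apply BK to edges and marks together.

For (ii), if $x\in\cC(y)$ then only $z=x$ contributes on the left, with $\psi=1$. This matches the term $z=x$ on the right. Now let $A\not\ni x$ be a possible value of $\cC(y)$. By a union bound, $\Pp[\cC(y)=A]\,\psi_A(z,x)$ is at most
\[
\sum_{z'\in\Lambda\setminus A}\Pp[A\text{ is the cluster of $y$ in }\omega\setminus\{zz'\}]\cdot\Pp[zz'\text{ is open}]\cdot\Pp[\text{a clean path joins $z'$ to $x$ off }A].
\]
The three events are independent. Together they imply that $z\in\cZ$, with associated edge $zz'$, and that $\cC_z=A$. Multiply by $G(A,z)$ and sum over $A$ and $z$.

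For (iii), all open paths from $y$ to $x$ visit the points of $\cZ$ in the same order. The clean path associated with one point passes through all later points and their edges. So at most one point of $\cZ$ is marked. Likewise, at most one of the edges $zz'$ is not kept, and if there is one, no clean path joins $y$ to $x$. Both bounds follow from the independence noted above.
\end{proof}

\subsection{Conditioning on a geodesic}

Order the finite paths by length, breaking ties with a fixed enumeration. Let $\gamma_{y,z}$ be the first open path from $y$ to $z$, and let $\ell(y,z)$ be its length.

\begin{Lem}\label{lem:geo}
Let $\gamma$ be a path from $y$ to $z$, and let $g\ge0$ be a function of $\omega$ that is decreasing on $\{\gamma\text{ is open}\}$. For all $a,w\in\Lambda$,
\[
\E\big[\one\{\gamma_{y,z}=\gamma\}\,g\,\one\{a\leftrightarrow w\text{ without using edges of }\gamma\}\big]\le T(a,w)\,\E\big[\one\{\gamma_{y,z}=\gamma\}\,g\big].
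\]
\end{Lem}

\begin{proof}
Condition on $\gamma$ being open. Then $\one\{\gamma_{y,z}=\gamma\}g$ is a decreasing function of the other edges, and FKG applies.
\end{proof}

\subsection{Paths of a given length}

From now on, $m,n,K,M$ are powers of two, that is, elements of $\{1,2,4,\dots\}$. Set
\[
p_n:=\Big(1-\frac1{2n}\Big)p,\qquad \eps_n=\eps_n(p):=\frac1n\,\tau_{p_n}^4(o,o).
\]
The matrix $\tau_p$ is bounded on $\ell^2(V)$, since $\chi(p)<\infty$, and it is positive semidefinite \cite[Lemma~3.3]{AN}. So are its powers. By transitivity, their largest entries are thus on the diagonal. In particular, all entries of $T^3$ are at most $\nabla_p$, and all entries of $\tau_{p_n}^4$ are at most $n\eps_n$.

Let $T^W(x,y)$ be the probability that an open path with no marked vertex joins $x$ to $y$. Let $T^W_n$ be the same kernel at parameter $p_n$. Let $D^W_n(x,y)$ be the probability, at parameter $p$, that such a path exists with length in $[n,2n)$. We drop the superscript when $W=0$.

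\begin{Lem}\label{lem:length}
For all $n$, $K$, $x$, $y$ and every real $l>0$,
\begin{gather}
T^W\le e\,T^W_K+\sum_{m>K}D^W_m,\qquad D^W_n\le e\,T^W_n,\label{eq:L1}\\
\Pp[\text{an open path with length in $[l,2n)$ joins $x$ to $y$}]\le \frac{Cn\eps_n}{l^3},\qquad D_n(x,y)\le\frac{C\eps_n}{n^2},\label{eq:L2}\\
D_n^W(x,y)\le\frac{C\eps_n}{n^3}\sum_wT^W_n(w,y),\label{eq:L3}\\
T^2(x,y)\le e^2\,T_K^2(x,y)+C\sum_{m>K}\frac{\eps_m}m.\label{eq:L4}
\end{gather}
\end{Lem}

\begin{proof}
Pass from $p$ to $p_n$ by keeping each edge with probability $1-\frac1{2n}$. A given path of length less than $2n$ survives with probability at least $1/e$. This gives \eqref{eq:L1}.

A path of length at least $l$ carries at least $l^j/j!$ weakly ordered $j$-tuples of vertices. Cut it at such a tuple and apply BK. Each of the $j$ junctions costs a factor at most $2$, because its mark is shared by two pieces. Hence
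\[
\Pp[\text{an open unmarked path with length in $[l,2n)$ joins $x$ to $y$}]\le e\,2^jj!\,l^{-j}\,(T^W_n)^{j+1}(x,y).
\]
The choices $j=3$ and $j=4$ give \eqref{eq:L2} and \eqref{eq:L3}.

For \eqref{eq:L4}, realise the two factors of $T(x,w)T(w,y)$ in independent configurations, and consider the longer of the two geodesics. This gives $T^2\le e^2T_K^2+e\sum_{m>K}(D_mT_m+T_mD_m)$. By the case $j=2$, each term of the sum is at most $Cm^{-2}T_m^4$, whose entries are at most $C\eps_m/m$.
\end{proof}

\section{Proof of the pointwise reversed inequality}\label{sec:res}

Fix $p\in(0,p_c)$. Write $\nabla=\nabla_p\ge1$, $\eps_n=\eps_n(p)$ and $\cE:=\sum_n\eps_n$. Note that $1\le\cE\le2\chi(p)^3$. Let $\Lambda$ be finite, and let $R$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{eq:R}
(q-r)\,\tau_{\Lambda,q}\tau_{\Lambda,r}\le R\,(q\tau_{\Lambda,q}-r\tau_{\Lambda,r})\qquad\text{for all }0\le r<q\le p.
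\end{equation}
It exists because $\tau_{\Lambda,q}\tau_{\Lambda,r}\le|\Lambda|\,\tau_{\Lambda,q}$ by FKG.

Fix $q\in(0,p]$, and use the notation of Section~\ref{sec:tools} at parameter $q$. Lemma~\ref{lem:length} holds with $\eps_n(p)\ge\eps_n(q)$, and \eqref{eq:R} gives
\begin{equation}\label{eq:TTn}
T\,T_n\le2nR\,T.
\end{equation}
Fix $y\in\Lambda$. On $\{y\leftrightarrow z\}$, set $X_z:=\sum_{a\in\gamma_{y,z}}T^2(a,z)$.

\begin{Lem}\label{lem:exp}
For every $z\in\Lambda$, one has $\E\big[\one\{y\leftrightarrow z\}\,e^{X_z/(2\nabla)}\big]\le C\,\cE^3R^2\,T(y,z)$.
\end{Lem}

\begin{proof}
We follow Kac's moment method, as in Khas'minskii's lemma. What matters is that the power of $R$ does not grow with the order of the moment.

Write $\gamma=\gamma_{y,z}$ and choose $M\in[\cE,2\cE)$. For $a\in\gamma$, let $n(a)$ be the power of two such that $\gamma[a,z]$ has length in $[n(a),2n(a))$. Set
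\[
X':=\sum_{a\in\gamma}\min\big\{T^2(a,z),\ e^2T^2_{Mn(a)}(a,z)\big\}.
\]
At most $n$ vertices have $n(a)=n$. So \eqref{eq:L4} gives
\[
X_z-X'\le C\sum_nn\sum_{m>Mn}\frac{\eps_m}m\le\frac{C\cE}M\le C.
\]
For $k\ge1$, summing over $a_1,\dots,a_k$ weakly ordered along $\gamma$, we have
\[
(X')^k\le k!\sum_{a_1\le\dots\le a_k}e^2\,T^2_{Mn(a_1)}(a_1,z)\prod_{j=2}^kT^2(a_j,z).
\]
Put $a_{k+1}:=z$. If $n(a_1)=n$, then for some $i\le k$ the piece $\gamma[a_i,a_{i+1}]$ has length in $[n/k,2n)$. Take a union bound over $n$, $i$ and the $a_j$, and apply BK to the $k+1$ pieces of $\gamma$. By \eqref{eq:L2}, the expectation $\E[\one\{y\leftrightarrow z\}(X')^k]$ is at most
\[
C\,k!\sum_n\frac{k^3\eps_n}{n^2}\sum_{i=1}^k\ \sum_{a_1,\dots,a_k\in\Lambda}T(y,a_1)\,T^2_{Mn}(a_1,z)\prod_{j=2}^kT^2(a_j,z)\prod_{\substack{1\le j\le k\\ j\ne i}}T(a_j,a_{j+1}).
\]
Sum over $a_i,a_{i-1},\dots,a_2$ in this order, and then over $a_{i+1},\dots,a_k$. Each of these $k-1$ sums is an entry of $T^3$, hence at most $\nabla$. The sum over $a_1$ is at most $(2MnR)^2T(y,z)$, by \eqref{eq:TTn} applied twice. Therefore
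\[
\E\big[\one\{y\leftrightarrow z\}(X')^k\big]\le C\,k!\,k^4\,\nabla^{k-1}\cE^3R^2\,T(y,z).
\]
Divide by $k!(2\nabla)^k$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $r<q\le p$. Take $W=0$ and $\theta=r/q$, so that $T'=\tau_{\Lambda,r}$. Fix $x,y\in\Lambda$.

If $y\leftrightarrow x$ but no clean path joins them, then $\gamma_{y,x}$ has a last edge that is not kept. Summing over the final vertex $z\neq y$ of this edge and using BK, we get
\[
(T-T')(y,x)\le(1-\theta)\sum_{z\ne y}\Pp\big[z\in\gamma_{y,x},\ \gamma_{y,x}[z,x]\text{ is clean}\big]\le(1-\theta)\,(TT'-T')(y,x).
\]
This is the first inequality of the theorem.

For the second, set $Y:=TT'(y,x)$, which we may assume positive. Let $\mu$ be the measure on pairs $(\omega,z)$ with density $\one\{z\in\cC(y)\}\psi_{\cC(y)}(z,x)$, and let $Z$ be its total mass. By Lemma~\ref{lem:glue}(ii) and (iii),
\begin{equation}\label{eq:Z}
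(q-r)Z\le(q-r)T(y,x)+q(T-T')(y,x)\le2\,(qT-rT')(y,x).
\end{equation}
By Lemma~\ref{lem:glue}(i),
\[
Y=\E\sum_{w\in\cC(y)}T'(w,x)\le\E\sum_{w,z\in\cC(y)}T(w,z)\,\psi_{\cC(y)}(z,x)\le\int X_z\,d\mu.
\]
The last step is Lemma~\ref{lem:geo} with $g=\psi_{\cC(y)}(z,x)$. It applies because every $w\in\cC(y)$ is joined to some $a\in\gamma_{y,z}$ without using the edges of this path.

On the other hand, \eqref{eq:psi} and Lemma~\ref{lem:exp} give $\int e^{X_z/(2\nabla)}d\mu\le C\cE^3R^2Y$. By Jensen's inequality, the ratio $u:=Y/Z$ satisfies $e^{u/(2\nabla)}\le C\cE^3R^2u$. Since $u\le4\nabla e^{u/(4\nabla)}$, we obtain $u\le4\nabla\log(C\cE^3R^2\nabla)$. This holds for all $r,q,x,y$, so \eqref{eq:Z} yields
\[
R\le8\nabla\log(C\cE^3R^2\nabla).
\]
We now use $\log R\le R/t+\log t$, with $t$ a large multiple of $\nabla$, and find $R\le C\nabla\log(2\cE\nabla)$.

This bound does not depend on $\Lambda$. By monotone convergence, both inequalities extend to infinite $\Lambda$. Let $R$ now be the smallest constant, at least $1$, for which \eqref{eq:R} holds for all $\Lambda\subset V$. It obeys the same bound.

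It remains to eliminate $\cE$. Apply \eqref{eq:R} with $\Lambda=V$, $q=p_{2n}$ and $r=p_n$, and telescope:
\[
\sum_n\frac1n\,\tau_{p_n}^2\le\frac{4R}p\sum_n\big(p_{2n}\tau_{p_{2n}}-p_n\tau_{p_n}\big)\le4R\,\tau_p.
\]
Multiplying by $\tau_p^2$ and evaluating at $(o,o)$ gives
\begin{equation}\label{eq:E}
\cE\le4R\nabla.
\end{equation}
Thus $R\le C\nabla\log(8R\nabla^2)$, and as before $R\le C\nabla\log(2\nabla)$. Taking $q=p$ ends the proof.
\end{proof}

\section{Reversing the Simon--Lieb inequality for weak obstacles}\label{sec:weak}

In this section and the next we assume \eqref{eq:T}. Constants may now depend on $(V,J)$, but not on $p$, $W$, $K$ or the parameter $\lambda$ introduced below. We use the notation of Section~\ref{sec:tools} with $\Lambda=V$, $\theta=1$ and $p<p_c$. We write $\chi=\chi(p)$, $\nabla:=\nabla_{p_c}$ and $\eps_n:=\eps_n(p_c)$.

By Theorem~\ref{thm:res}, a single constant $R$ works in \eqref{eq:R} for all $\Lambda$ and all $p<p_c$. By \eqref{eq:E} and the left-continuity of $\tau_p$,
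\begin{equation}\label{eq:sum}
\sum_n\eps_n<\infty.
\end{equation}

\subsection{Preliminary estimates}

For every $W:V\to[0,\frac12]$, we have
\begin{equation}\label{eq:ann}
T^WT^W_n\le2nR\,T^W,\qquad\chi(p_n)\le2nR.
\end{equation}
Indeed, let $\Lambda$ be the random set of unmarked vertices. Then $T^W=\E[\tau_{\Lambda,p}]$, and $\tau_{\Lambda,p}$ increases with $\Lambda$. By FKG, $T^WT^W_n\le\E[\tau_{\Lambda,p}\tau_{\Lambda,p_n}]$, and \eqref{eq:TTn} applies inside the expectation. The second bound follows by taking $W=0$ and summing a row.

Next, for $W'\le W$,
\begin{equation}\label{eq:soft}
T^{W'}(x,y)\le T^W(x,y)+4\sum_vT^W(x,v)\,\big(W(v)-W'(v)\big)\,T^{W'}(v,y).
\end{equation}
To see this, couple the two sets of marks monotonically. Cut an open path without $W'$-marks at its first $W$-marked vertex $v$, and apply BK. The factor $4$ comes from ignoring the mark at $v$ in both pieces.

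For $\delta\in(0,1]$, let $\cN(v):=\{z:T(v,z)\ge\delta\}$. This set contains $v$ and has at most $\nabla/\delta^2$ elements. Moreover, $z\in\cN(v)$ if and only if $v\in\cN(z)$.

\begin{Lem}\label{lem:far}
For every $\eta>0$ there exists $\delta>0$ such that, for all $p<p_c$ and $y,v\in V$,
\[
\sum_{z\notin\cN(v)}\Pp[v,z\in\cC(y)]\,T(v,z)\le\eta\,T(y,v).
\]
\end{Lem}

\begin{proof}
By BK, $\Pp[v,z\in\cC(y)]\le\sum_aT(y,a)T(a,v)T(a,z)$. By Cauchy--Schwarz,
\[
\sum_{z\notin\cN(v)}T(a,z)T(z,v)\le\delta':=\Big(\nabla\sum_z\min\{\tau_{p_c}(o,z),\delta\}^2\Big)^{1/2},
\]
and $\delta'\to0$ as $\delta\to0$ by dominated convergence. The same sum is also at most $T^2(a,v)$. Splitting $T(a,v)$ by \eqref{eq:L1}, we bound the quantity in the statement by
\[
e\delta'\,TT_K(y,v)+\sum_{n>K}\sum_aT(y,a)\,D_n(a,v)\,T^2(a,v).
\]
By \eqref{eq:L4}, \eqref{eq:L2} and \eqref{eq:L1},
\[
D_n(a,v)\,T^2(a,v)\le\frac{C\eps_n}{n^2}\,T_n^2(a,v)+C\,T_n(a,v)\sum_{m>n}\frac{\eps_m}m.
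\]
Using \eqref{eq:ann} with $W=0$, we obtain the bound $C\big(\delta'K+\sum_{n>K}\eps_n\big)T(y,v)$. Choose $K$ large, using \eqref{eq:sum}, and then $\delta$ small.
\end{proof}

Say that $v$ \emph{separates} $x$ from $y$ if $x\leftrightarrow y$ and every open path between them contains $v$, possibly as an endpoint. Let $\rho_v$ be the number of ordered pairs separated by $v$.

\begin{Lem}\label{lem:rho}
There exists $\kappa>0$ such that $\E\rho_v\ge\kappa\chi^2$ for all $p<p_c$ and $v\in V$.
\end{Lem}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:far} with $\eta=\frac12$. By Lemma~\ref{lem:glue}(i) with $W=0$,
\[
\chi^2=\sum_{x,y}T(y,v)T(v,x)\le\sum_{x,y,z}\E\big[\one\{v,z\in\cC(y)\}\,T(v,z)\,\psi_{\cC(y)}(z,x)\big].
\]
By \eqref{eq:psi} and Lemma~\ref{lem:far}, the terms $z\notin\cN(v)$ contribute at most $\chi^2/2$. By Lemma~\ref{lem:glue}(ii), each $z\in\cN(v)$ contributes at most $\sum_{x,y}\Pp[z\in\cZ(y,x)]\le\E\rho_z=\E\rho_v$. So $\kappa=\delta^2/(2\nabla)$ works.
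\end{proof}

\subsection{From the reversed inequality to equilibrium potentials}

For $\lambda\in(0,\frac12]$, let $\mathcal W_\lambda$ be the set of finitely supported functions $W:V\to[0,\lambda]$. Set
\[
h^W(x):=\frac1\chi\sum_yT^W(x,y)\in[0,1].
\]
The function $T^WW$ plays the role of $\varphi_p(S)$. The analogue of Theorem~\ref{thm:SL}, with constant $\Psi$, is
\begin{equation}\label{eq:H}
T^WW\le\Psi\,(1-h^W)\qquad\text{for all }W\in\mathcal W_\lambda.
\end{equation}
The analogue of Theorem~\ref{thm:main} is a bound on the following quantity.

\begin{Def}\label{def:F}
Let $F_\lambda(p)$ be the smallest $F\ge1$ such that every $W\in\mathcal W_\lambda$ admits a function $0\le\nu\le W$ with
\[
T\nu\le F\qquad\text{and}\qquad T^WW\le F\cdot T\nu.
\]
\end{Def}

The choice $\nu=W$ shows that
\begin{equation}\label{eq:triv}
F_\lambda(p)\le\max\{1,\lambda\chi(p)\},
\end{equation}
and the minimum is attained by compactness.

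\begin{Prop}\label{prop:A}
For every $\Psi\ge1$ there exist $F_0\ge1$ and $\lambda_0\in(0,\frac12]$ with the following property. If $\lambda\le\lambda_0$, $p<p_c$, and \eqref{eq:H} holds at $p$, then $F_\lambda(p)\le F_0$.
\end{Prop}

\begin{proof}
Let $\eta:=1/(8\Psi)$, and take $\delta$ from Lemma~\ref{lem:far} applied with $\eta/2$. Set $N:=\nabla/\delta^2$ and $\lambda_0:=1/(2N)$. Fix $W\in\mathcal W_\lambda$. For $0\le\nu\le W$, put $\bar\nu(z):=\sum_{v\in\cN(z)}\nu(v)$. Then $\bar\nu$ has finite support and $\nu\le\bar\nu\le\frac12$.

Each $h^{\bar\nu}(v)$ is a polynomial in $\nu$. By Brouwer's theorem, the map
\[
\nu\mapsto\min\big\{W,\ (\nu+h^{\bar\nu}-\eta)_+\big\}
\]
has a fixed point $\nu$. It satisfies
\begin{equation}\label{eq:fix}
\nu(v)>0\ \Rightarrow\ h^{\bar\nu}(v)\ge\eta,\qquad\qquad\nu(v)<W(v)\ \Rightarrow\ h^{\bar\nu}(v)\le\eta.
\end{equation}

We first bound $T\nu$. Use Lemma~\ref{lem:glue} with marks of intensity $\bar\nu$. By \eqref{eq:fix} and part (i) of that lemma, for every $y$,
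\[
\eta\chi\,T\nu(y)\le\sum_x\E\sum_{v\in\cC(y)}\nu(v)T^{\bar\nu}(v,x)\le\sum_x\E\sum_{v,z\in\cC(y)}\nu(v)\,T(v,z)\,\psi_{\cC(y)}(z,x).
\]
The terms $z\in\cN(v)$ contribute at most $\sum_x\E\sum_{z\in\cC(y)}\bar\nu(z)\psi_{\cC(y)}(z,x)$, which is at most $\chi$ by parts (ii) and (iii). The other terms contribute at most $\frac\eta2\chi\,T\nu(y)$, by \eqref{eq:psi} and Lemma~\ref{lem:far}. Hence $T\nu\le2/\eta$.

Next, apply \eqref{eq:soft} to the pairs $0\le\bar\nu$ and $\bar\nu\le W\vee\bar\nu$, and sum over the endpoint:
\[
1-h^W\le(1-h^{\bar\nu})+(h^{\bar\nu}-h^{W\vee\bar\nu})\le4\,T\bar\nu+4\,T^W\big((W-\bar\nu)_+h^{\bar\nu}\big).
\]
By \eqref{eq:fix}, $(W-\bar\nu)_+h^{\bar\nu}\le\eta W$. By FKG, $T(y,z)\le T(y,v)/\delta$ for $z\in\cN(v)$, so $T\bar\nu\le(N/\delta)T\nu$. Now \eqref{eq:H} gives
\[
T^WW\le\frac{4\Psi N}\delta\,T\nu+\frac12\,T^WW.
\]
We may take $F_0:=\max\{2/\eta,\ 8\Psi N/\delta\}$.
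\end{proof}

\subsection{From equilibrium potentials to the reversed inequality}

\begin{Prop}\label{prop:B}
There exists $C_1\ge1$ such that, for all $\lambda\le\frac12$, $p<p_c$, $W\in\mathcal W_\lambda$ and $K$,
\[
T^WW\le C_1K^3\,(1-h^W)+C_1\Big(\sum_{n\ge K}\eps_nF_\lambda(p_n)^2\Big)\,T^WW.
\]
\end{Prop}

\begin{proof}
By transitivity it is enough to prove this at $o$. We use Lemma~\ref{lem:glue} with marks of intensity $W$. The idea is to glue a path from $o$ onto a cluster that $v$ cuts in two. Whichever side the path meets, $v$ separates $o$ from the other side.

\medskip\noindent\textbf{Step 1: gluing.}
Fix $v$. Apply Lemma~\ref{lem:glue}(i) to $T^W(v,o)$ with $A=\cC(v)$, multiply by $\rho_v$, and take expectations. By Lemma~\ref{lem:rho},
\[
\kappa\chi^2\,T^W(o,v)\le\E\sum_{z\in\cC(v)}\rho_v\,T^W(z,v)\,\psi_{\cC(v)}(z,o).
\]
Let $B_{z,v,x}$ be the event that $v$ separates $z$ from $x$. If $v$ separates $x$ from $x'$ and $z\in\cC(v)$, then $v$ separates $z$ from at least one of $x$ and $x'$. Hence
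\[
\rho_v\le2\sum_x\one_{B_{z,v,x}}\,\big|\{x':v\text{ separates $x'$ from }x\}\big|.
\]
On $B_{z,v,x}$, the path $\gamma=\gamma_{z,x}$ contains $v$, and $\gamma[z,v]$ has length $\ell(z,v)$. If $v$ separates $x'$ from $x$, then an open path from $x'$ to $x$ first meets $\gamma$ in $\gamma[z,v]$. So Lemma~\ref{lem:geo}, with $g=\one_{B_{z,v,x}}\psi_{\cC(v)}(z,o)$, lets us replace the number of such $x'$ by $\chi\,\ell(z,v)$. Multiplying by $W(v)$ and summing over $v$, we get
\begin{equation}\label{eq:step1}
\kappa\chi\,T^WW(o)\le2\sum_{x,v}W(v)\,\E\sum_{z\in\cC(v)}\one_{B_{z,v,x}}\,\ell(z,v)\,T^W(z,v)\,\psi_{\cC(v)}(z,o).
\end{equation}

\medskip\noindent\textbf{Step 2: the terms with $\ell(z,v)<K$.}
Fix $x$. Bound $\ell(z,v)T^W(z,v)$ by $K$, and apply Lemma~\ref{lem:glue}(ii) to $\cZ(v,o)$. Since $v\in\cC_z$, the factor $W(v)$ may then be replaced by the indicator that $v$ is marked. These terms thus contribute at most $2K\,\E N_x$, where $N_x$ counts the pairs $(v,z)$ such that:
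\begin{itemize}
\item $v$ is marked and $z\in\cZ(v,o)$;
\item in the graph $\cC_z$, the vertex $v$ separates $z$ from $x$, and $\ell(z,v)<K$.
\end{itemize}
For such a pair, every open path from $o$ to $x$ enters $\cC_z$ at $z$, stays in $\cC_z$, and so visits $v$. Therefore $\Pp[N_x>0]\le T(o,x)-T^W(o,x)$.

Suppose that $N_x>0$, and let $v_1$ be the first marked vertex of $\gamma_{o,x}$ that separates $o$ from $x$. Consider a pair $(v,z)$ as above. The separating vertices strictly before $z$ lie outside $\cC_z$. They are thus on the clean path from $z'$ to $o$, and are unmarked. It follows that $v_1$ belongs to $\gamma_{o,x}[z,v]$, which has length less than $K$. Hence $N_x\le K^2$. Summing over $x$, the terms with $\ell(z,v)<K$ contribute at most $2K^3\chi\,(1-h^W(o))$ to \eqref{eq:step1}.

\medskip\noindent\textbf{Step 3: the terms with $\ell(z,v)\ge K$.}
By \eqref{eq:psi}, $\psi_{\cC(v)}(z,o)\le2T^W(o,z)$. By BK,
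\[
\Pp\big[B_{z,v,x},\ m\le\ell(z,v)<2m\big]\le D_m(z,v)\,T(v,x).
\]
Together with Step 2, this gives
\begin{equation}\label{eq:step3}
\kappa\,T^WW(o)\le2K^3(1-h^W(o))+8\sum_{m\ge K}T^WI_m(o),
\end{equation}
where
\[
I_m(z):=\sum_vT^W(z,v)\,W(v)\,mD_m(z,v).
\]
Write $f_n:=\frac1nT^W_nW$ and $F_n:=F_\lambda(p_n)$. We claim that
\begin{equation}\label{eq:claim}
I_m\le C\eps_mf_m+C\sum_{n>m}\Big(\frac mn\Big)^{1/2}\big(\eps_mf_n+\eps_nF_n^2f_m\big).
\end{equation}
By \eqref{eq:ann}, $T^Wf_n\le2R\,T^WW$ for every $n$. So the proposition follows by inserting \eqref{eq:claim} in \eqref{eq:step3} and summing the geometric series.

\medskip\noindent\textbf{Step 4: proof of \eqref{eq:claim}.}
Fix $z$ and $m$. In $I_m(z)$, use $T^W\le eT^W_m+\sum_{n>m}D^W_n$. By \eqref{eq:L2},
\begin{equation}\label{eq:supD}
mD_m(z,v)\le C\eps_m/m,
\end{equation}
so the term $eT^W_m$ contributes at most $C\eps_mf_m(z)$. Now fix $n>m$ and consider the term $D^W_n$. Set
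\[
t:=\Big(\frac mn\Big)^{3/2}\frac{\eps_m}m,\qquad A:=\{v:mD_m(z,v)>t\}.
\]
By \eqref{eq:L1}, the vertices $v\notin A$ contribute at most $etnf_n(z)=e(m/n)^{1/2}\eps_mf_n(z)$.

For the others, let $\nu$ be given by Definition~\ref{def:F} for $W':=W\one_A$ at parameter $p_n$. Thus $\nu\le W'$, $T_n\nu\le F_n$, and $T^{W'}_nW'\le F_n\,T_n\nu$. By \eqref{eq:L3}, the inequality $T^W_n\le T^{W'}_n$, and \eqref{eq:ann},
\begin{equation}\label{eq:mass}
\sum_{v\in A}D^W_n(z,v)W(v)\le\frac{C\eps_n}{n^3}\sum_wT^{W'}_nW'(w)\le\frac{C\eps_n}{n^3}F_n\,\chi(p_n)|\nu|\le\frac{C\eps_n}{n^2}F_n|\nu|.
\end{equation}
To bound $|\nu|$, use the definition of $A$, then \eqref{eq:L1}, and then \eqref{eq:soft} for the pair $0\le W$ at parameter $p_m$. Since $T_m\nu\le T_n\nu\le F_n$ and $\nu\le W$, we obtain
\begin{equation}\label{eq:nu}
t|\nu|\le em\,T_m\nu(z)\le em\big(T^W_m\nu(z)+4F_n\,T^W_mW(z)\big)\le5e\,m^2F_nf_m(z).
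\end{equation}
By \eqref{eq:supD}, \eqref{eq:mass} and \eqref{eq:nu}, the vertices of $A$ contribute at most
\[
C\,\frac{\eps_m}m\cdot\frac{\eps_nF_n}{n^2}\cdot\frac{m^2F_nf_m(z)}t=C\Big(\frac mn\Big)^{1/2}\eps_nF_n^2f_m(z).
\]
This proves \eqref{eq:claim}.
\end{proof}

\subsection{Closing the bootstrap}

\begin{Prop}\label{prop:C}
There exist $\lambda\in(0,\frac12]$ and $\Psi,F_0<\infty$ such that, for every $p<p_c$, \eqref{eq:H} holds and $F_\lambda(p)\le F_0$.
\end{Prop}

\begin{proof}
The order of the choices matters. Using \eqref{eq:sum}, first choose $K$ with $C_1(2R)^2\sum_{n\ge K}\eps_n\le\frac16$. Set $\Psi:=2C_1K^3$, and take $F_0$ and $\lambda_0$ from Proposition~\ref{prop:A}. Then choose $\lambda\le\lambda_0$ with $C_1F_0^2\sum_{n>1/\lambda}\eps_n\le\frac16$.

Fix $\bar p<p_c$, and choose $M$ with $C_1\chi(\bar p)^2\sum_{n>M}\eps_n\le\frac16$. Suppose that $F_\lambda\le F_0$ on $[0,a]$. By \eqref{eq:triv} this is true for some $a>0$, because $\chi(p)\le(1-p|J|)^{-1}$ for small $p$. Let
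\[
p\le\min\Big\{\bar p,\ a\big(1-\tfrac1{2M}\big)^{-1}\Big\}.
\]
We have three bounds on $F_\lambda(p_n)$:
\begin{itemize}
\item for $n\le1/\lambda$ it is at most $2R$, by \eqref{eq:triv} and \eqref{eq:ann};
\item for $n\le M$ it is at most $F_0$, since $p_n\le a$;
\item for every $n$ it is at most $\chi(\bar p)$, by \eqref{eq:triv}.
\end{itemize}
Hence $C_1\sum_{n\ge K}\eps_nF_\lambda(p_n)^2\le\frac12$. As $T^WW$ is finite, Proposition~\ref{prop:B} gives \eqref{eq:H} at $p$. Proposition~\ref{prop:A} then gives $F_\lambda(p)\le F_0$. Finitely many such steps cover $[0,\bar p]$. The constants $\lambda$, $\Psi$ and $F_0$ do not depend on $\bar p$, so we are done.
\end{proof}

\section{The order of $\varphi_p(S)$}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:SL}]
Take $\Lambda=V$ in \eqref{eq:SL}. Summing over $x$ gives the upper bound in Theorem~\ref{thm:SL}. Summing against a function $\nu$ as in the definition of $U_p(S)$ gives $U_p(S)\le\varphi_p(S)$.

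For the other two bounds, take $\lambda,\Psi,F_0$ from Proposition~\ref{prop:C}, and let $p<p_c$. Let $A\subset S^c$ be finite, and set $W:=\lambda\one_A$. Write $\varphi_p(S;A)$ for the part of the sum $\varphi_p(S)$ with $v\in A$.

For $v\in A$, let $a_v$ be the sum of $pJ_{uv}$ over the vertices $u$ joined to $o$ in $S$. Then $a_v\le|J|$. Given the configuration in $S$, one of the corresponding edges $uv$ is open with probability at least $1-e^{-a_v}\ge a_v/(1+|J|)$. No vertex of $S$ is marked, and $v$ is unmarked with probability at least $\frac12$. Hence
\[
\varphi_p(S;A)=\sum_{v\in A}\E a_v\le C_2\,T^WW(o),\qquad C_2:=\frac{2(1+|J|)}\lambda.
\]
Since $T^W\ge\tau_{S,p}$, the bound \eqref{eq:H} gives
\[
\chi\,\varphi_p(S;A)\le C_2\Psi\sum_x\big(\tau_p(o,x)-\tau_{S,p}(o,x)\big).
\]
Letting $A\uparrow S^c$ proves Theorem~\ref{thm:SL}.

Since $F_\lambda(p)\le F_0$, there is $0\le\nu_p\le W$ with
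\[
\tau_p\nu_p\le F_0,\qquad\varphi_p(S;A)\le C_2F_0\,\tau_p\nu_p(o).
\]
The same holds at $p=p_c$: take a subsequential limit of $\nu_p\in[0,\lambda]^A$ as $p\uparrow p_c$, and use the left-continuity of connection probabilities. So $\varphi_p(S;A)\le C_2F_0^2\,U_p(S)$ for all $p\le p_c$. Letting $A\uparrow S^c$ proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rw}]
For a chain with transition matrix $P$, let $\mathbb G_a:=\sum_{k\ge0}e^{-ak}P^k$. Suppose that $a>0$ or that the chain is transient. If $\tau_p$ is replaced by $\mathbb G_a$ in the definition of $U_p(S)$, the supremum equals $\mathbf E_o[e^{-a\sigma_S};\sigma_S<\infty]$. One inequality is the strong Markov property at $\sigma_S$. For the other, let $\nu$ be the escape probabilities of the killed chain from a finite set $A\subset S^c$, so that $\mathbb G_a\nu$ is its probability of hitting $A$. The case $a=0$ and Theorem~\ref{thm:main} give (i).

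For (ii), \cite[Theorem~1.8]{PS} states that, for $p<p_c$ close to $p_c$, the function $\tau_p(0,x)$ has upper and lower bounds of the form
\[
c_1(1\vee|x|)^{2-d}\exp\big(-c_2\sqrt{p_c-p}\,|x|\big).
\]
Summing the Gaussian heat kernel estimates of \cite{HSC} gives bounds of the same form for $\mathbb G_a$, $a\le1$, with $a$ in place of $p_c-p$. Hence $c\,\mathbb G_b\le\tau_p\le C\,\mathbb G_a$, with $a=c(p_c-p)$ and $b=C(p_c-p)$. The identity $\mathbb G_a=\mathbb G_b+(e^{-a}-e^{-b})\mathbb G_aP\,\mathbb G_b$ gives $\|\mathbb G_a\nu\|_\infty\le(b/a)\|\mathbb G_b\nu\|_\infty$. So the suprema of $\mathbb G_a\nu$, $\mathbb G_b\nu$ and $\tau_p\nu$ are comparable. It follows that $c\,\mathbf E_o[e^{-b\sigma_S}]\le U_p(S)\le C\,\mathbf E_o[e^{-a\sigma_S}]$, and Theorem~\ref{thm:main} concludes.
\end{proof}

\section{Proof of the partial converse}\label{sec:conv}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
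We test the hypothesis on a random set $S$. We first compare the deletion of vertices with a decrease of $p$, in the manner of Aizenman and Grimmett \cite{AG}. Let $c_0:=\prod_y(1-p_cJ_{oy})>0$.

Fix a finite $\Lambda\ni o,x$, and mark each vertex with probability $1-e^{-s}$. For $q\le p_c$, let $g(q,s)$ be the probability, at parameter $q$, that an open unmarked path in $\Lambda$ joins $o$ to $x$. By Russo's formula, $-\partial_sg$ is the expected number of unmarked pivotal vertices, and $q\,\partial_qg$ is the expected number of open pivotal edges.

Let $z\ne x$, and let $\mathcal K$ be the open unmarked cluster of $x$ in $\Lambda\setminus\{z\}$. Condition on everything except the edges from $z$ to $\mathcal K$. The event that $z$ is unmarked and pivotal is then either impossible, or the event that at least one of these edges is open. Given that at least one is open, exactly one is open with probability at least $c_0$, and that edge is then pivotal. Different vertices $z$ give different edges. Hence
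\[
-\partial_sg\le g+c_0^{-1}q\,\partial_qg.
\]
It follows that $s\mapsto e^sg(pe^{s/c_0},s)$ is nondecreasing as long as $pe^{s/c_0}\le p_c$.

Take $p\in(0,p_c)$ and $s:=c_0\log(p_c/p)$, and let $\Lambda\uparrow V$. We get $\tau_p(o,x)\le e^s\tilde\tau(x)$, where $\tilde\tau(x)$ is the probability at $p_c$ of an open unmarked path from $o$ to $x$.

Now let $S$ consist of $o$ and all unmarked vertices. Then $\E\varphi_{p_c}(S)$ is at least the expected number of marked vertices $v\ne o$ that are joined to $o$ by an open path with no other marked vertex. Writing $\Phi:=\sup_S\varphi_{p_c}(S)$, we obtain
\[
\Phi\ge(e^s-1)\sum_{v\ne o}\tilde\tau(v)\ge(1-e^{-s})\,(\chi(p)-1).
\]
Since $s\ge c_0(p_c-p)/p_c$, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
If $d>3\alpha$, then \eqref{eq:T} holds by \cite[Corollary~1.4]{HutHier}, and Theorem~\ref{thm:main} applies.

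Conversely, suppose that $\varphi_{p_c}$ is bounded. Since $J'$ is bounded, $1-e^{-\beta J'}\le(1-c(\beta_c-\beta))(1-e^{-\beta_cJ'})$ for $\beta<\beta_c$. By Proposition~\ref{prop:conv}, the susceptibility at $\beta$ is therefore at most $C/(\beta_c-\beta)$. By \cite[Theorem~1.3]{HutTri}, this implies $\Pp_{\beta_c}[|\cC(o)|\ge k]\le Ck^{-1/2}$ for all $k\geq1$. However, by \cite{HutVol}, this probability has order $k^{-(d-\alpha)/(d+\alpha)}$ if $d<3\alpha$, and order $k^{-1/2}(\log k)^{1/4}$ if $d=3\alpha$. Hence $d>3\alpha$.
\end{proof}

\end{document}
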